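\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Divergence of Franklin series on triangulations]{Pointwise divergence of Franklin series on nested triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C10, 41A15, 65N30}

\begin{abstract}
We show that the martingale convergence theorem for splines fails on simplicial partitions. In every dimension $d\geq2$, there are nested triangulations of the cube and a function in $L^{3/2}$ whose orthogonal projections onto the linear splines diverge almost everywhere. The associated Franklin systems are not unconditional in $L^p$ for $p\leq3/2$ or $p\geq3$. For $d\geq600$, almost everywhere divergence occurs even for a continuous function.
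\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the pointwise behaviour of least squares approximation by linear splines in several variables. Take a sequence of triangulations of a cube, each refining the previous one, and let $P_n$ be the orthogonal projection onto the continuous functions that are affine on each simplex of the $n$th triangulation. The $P_n$ are partial sum operators of an orthonormal system of splines, called a Franklin system. With piecewise constant functions in place of splines, $P_nf$ would be a martingale. It would then converge almost everywhere, and its differences would be unconditional in $L^p$ for $1<p<\infty$, whatever the shapes of the simplices.

In one variable, both properties carry over to splines with no restriction on the knots. Almost everywhere convergence for $f\in L^1$ is due to Ciesielski and Kamont \cite{CK}, and unconditionality to Gevorkyan and Kamont \cite{GK}. After Shadrin \cite{Sh} had bounded the spline projections of every order on $L^\infty$, these theorems were extended to all orders by Passenbrunner and Shadrin \cite{PS} and by Passenbrunner \cite{P1}. For tensor product splines on rectangular grids, Passenbrunner and Prochno \cite{PP} proved almost everywhere convergence in $L(\log L)^{d-1}$ and asked whether it holds in all of $L^1$ when the grids are nested. Passenbrunner \cite{P2} showed that it does; see also \cite{P3}.

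On triangulations, the positive results require geometric hypotheses. Kyriazis, Park and Petrushev \cite{KPP} proved that planar Franklin systems are unconditional bases of $L^p$, $1<p<\infty$, under regularity conditions that still allow arbitrarily sharp angles. Without such conditions, Oswald \cite{O} showed that the projections are not uniformly bounded on $L^\infty$ when $d\geq2$. His example concerns the norms at the endpoint, and it leaves the following question undecided:
\begin{quote}
For arbitrary nested triangulations, does $P_nf$ converge almost everywhere when $f\in L^p$ with $p>1$, or at least when $f$ is continuous? Is the Franklin system unconditional in $L^p$ for $1<p<\infty$?
\end{quote}

We prove that the answers are negative. The two assertions about $L^p$ fail in every dimension $d\geq2$, already at $p=3/2$. The assertion about continuous functions fails in every dimension $d\geq600$. To our knowledge, these are the first examples of almost everywhere divergence for such projections. We do not claim that $3/2$ or $600$ is optimal, and we do not decide what happens for square integrable or continuous functions in low dimensions. Our triangulations are far from shape regular.

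The divergence is not caused by ill-conditioning: after diagonal scaling, the Gram matrix of the nodal basis always has condition number at most $d+2$ \cite{W}. What we exploit is that many simplices may share a vertex. In the first example, we detach these simplices one at a time, so that a single source acts on many disjoint regions in succession. In the second, we use such vertices to build conditional expectations into the Gram matrix. A single matrix can then reproduce a whole increasing sequence of smaller problems, one on each level of the Haar system. We introduce the Haar functions in the order of their midpoints, a classical device for producing divergent rearrangements (see \cite{KS}). This increases the maximal function by a fixed factor, and the construction can be repeated without raising the dimension.

\section{Main results and preliminaries}

A \emph{complex} $K$ is a finite collection of closed $d$-simplices in $\R^d$, any two of which are disjoint or meet in a common face. We write $\Omega_K$ for their union, $V(K)$ for the real continuous functions on $\Omega_K$ that are affine on each simplex, and $P_K$ for the orthogonal projection of $L^2(\Omega_K)$ onto $V(K)$. It extends to $L^1(\Omega_K)$. A \emph{triangulation} is a complex whose union is $Q=[0,1]^d$. A sequence $(\cT_n)$ of triangulations is \emph{nested} if each simplex of $\cT_{n+1}$ lies in a simplex of $\cT_n$, and the largest diameter of a simplex of $\cT_n$ tends to zero. We then put $P_n:=P_{\cT_n}$.

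\begin{theorem}\label{thm:Lp}
For every $d\geq2$ there are a nested sequence of triangulations and $f\in L^{3/2}(Q)$ such that
\[
 \limsup_{n\to\infty}\abs{P_{n+1}f(x)-P_nf(x)}=\infty\qquad\text{for a.e. }x\in Q.
\]
\end{theorem}

\begin{theorem}\label{thm:C}
For every $d\geq600$ there are a nested sequence of triangulations and $f\in C(Q)$ such that
\[
 \limsup_{n\to\infty}\abs{P_nf(x)}=\infty\qquad\text{for a.e. }x\in Q.
\]
\end{theorem}

By a \emph{Franklin system} of $(\cT_n)$ we mean any orthonormal sequence such that each $V(\cT_n)$ is spanned by an initial segment.

\begin{corollary}
No Franklin system of the triangulations in Theorem~\ref{thm:Lp} is an unconditional basis of $L^p(Q)$ for any $p\in(1,3/2]\cup[3,\infty)$.
\end{corollary}

\begin{proof}
Otherwise the finite sums $\sum_n\pm(P_{n+1}-P_n)$ would be uniformly bounded on $L^p$, hence on $L^{p'}$ by duality and on $L^{3/2}$ by interpolation. By Khintchine's inequality, $\sum_n\abs{P_{n+1}f-P_nf}^2$ would be finite almost everywhere for every $f\in L^{3/2}$, contrary to Theorem~\ref{thm:Lp}.
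\end{proof}

Throughout, $\abs{E}$ is Lebesgue measure, and implied constants depend only on $d$. To \emph{star} a complex at a point $x$ is to replace each simplex containing $x$ by the cones from $x$ over those of its facets that do not contain $x$. This produces a refinement.

If $u$ is affine on a $d$-simplex $T$, with vertex values $c_0,\dots,c_d$, then
\begin{equation}\label{eq:mass}
 \int_Tu^2=a_T\Big(\sum_jc_j^2+\Big(\sum_jc_j\Big)^2\Big),\qquad a_T:=\frac{\abs T}{(d+1)(d+2)}.
\end{equation}
We compute $P_Kg$ as the minimizer of $\int_{\Omega_K}(u^2-2gu)$ over $u\in V(K)$, often minimizing over some of the vertex values first.

If $K\subseteq L$ are complexes, the \emph{collar} of $K$ in $L$ is the union of the simplices of $L\setminus K$ that meet $\Omega_K$. A collar of small volume isolates $K$ from the rest of $L$:

\begin{lemma}\label{lem:collar}
Let $C$ be the collar of $K$ in $L$, and let $g\in L^2(\Omega_L)$. Then
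\[
 \Norm{P_Lg-P_Kg}{L^\infty(\Omega_K)}\leq\frac{\abs C^{1/2}\Norm g2}{\min_{T\in K}a_T}.
\]
\end{lemma}

\begin{proof}
Let $e:=P_Lg-P_Kg\in V(K)$. Extend it to $\tilde e\in V(L)$ by assigning the value zero to all other vertices. Then $\tilde e$ is supported in $\Omega_K\cup C$, and $\Norm{\tilde e}\infty=\Norm e\infty$. By \eqref{eq:mass} and the two orthogonality relations,
\begin{align*}
 \min_{T\in K}a_T\,\Norm e\infty^2\leq\int_{\Omega_K}e^2
 &=\int_{\Omega_K}(P_Lg-g)e\\
 &=-\int_C(P_Lg-g)\tilde e\leq\Norm g2\abs C^{1/2}\Norm e\infty.\qedhere
\end{align*}
\end{proof}

The next lemma provides a source that is switched on by a refinement.

\begin{lemma}\label{lem:source}
There are $m_0,m_1>0$, depending only on $d$, with the following property. Let $S$ be a $d$-simplex with a vertex $v$, and let $S^*$ be $S$ starred at its barycentre. There is a continuous piecewise affine function $g_S$, supported in the interior of $S$ and orthogonal to all affine functions, such that $\Norm{g_S}\infty\lesssim1$ and, for all $b,c\in\R$,
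\begin{align*}
 \min_{u\in V(S),\ u(v)=c}\int_S(u^2-2bg_Su)&=m_0\abs Sc^2,\\
 \min_{u\in V(S^*),\ u(v)=c}\int_S(u^2-2bg_Su)&=m_1\abs Sc^2-2b\abs Sc+\mathrm{const},
\end{align*}
where the constant does not depend on $c$.
\end{lemma}

\begin{proof}
By affine invariance it suffices to treat one simplex. Let $\Psi_0\in V(S)$ and $\Psi_1\in V(S^*)$ have minimal $L^2$ norm subject to the value $1$ at $v$, and put $m_j:=\Norm{\Psi_j}2^2/\abs S$. Each $\Psi_j$ is orthogonal to the functions of its space that vanish at $v$. By \eqref{eq:mass},
\begin{equation}\label{eq:Psi}
 \Psi_0=-\frac1{d+1}\ \text{ at the other vertices},\qquad\int_S\Psi_0^2=\frac{d+2}{d+1}\,a_S.
\end{equation}
In particular $\Psi_0$ equals $(d+1)^{-2}$ at the barycentre. If $\phi\in V(S^*)$ is the hat function of the barycentre, symmetry gives $\int\Psi_0\phi=(d+1)^{-2}\int\phi\neq0$. Thus $\Psi_1\neq\Psi_0$, and so $\Psi_1$ is not affine.

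The continuous piecewise affine functions supported in the interior of $S$ are dense in $L^2(S)$. Hence one of them, $g_S$, annihilates the affine functions and satisfies $\int g_S\Psi_1=\abs S$. Both formulas follow on writing $u=c\Psi_j+u_0$ with $u_0(v)=0$.
\end{proof}

\section{The gluing lemma}

A \emph{test} consists of complexes $K_0,\dots,K_N$ and a function $g$. Each complex is obtained from the previous one by finitely many starrings, and we denote their common union by $\Omega$. The function $g$ is continuous and piecewise affine on $\R^d$, supported in $\Omega$, and orthogonal to all affine functions. With a test we associate the compact subsets
\[
 B:=\Big\{\max_n\abs{P_{K_n}g}\geq1\Big\},\qquad
 B':=\Big\{\max_n\abs{P_{K_{n+1}}g-P_{K_n}g}\geq1\Big\}
\]
of $\Omega$. The following `Gluing Lemma' reduces both theorems to the construction of tests.

\begin{proposition}\label{prop:glue}
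Fix $d$.
\begin{enumerate}
\item Let $1\leq p\leq2$. If $\Norm gp^p/\abs{B'}$ can be made arbitrarily small, then there are a nested sequence and $f\in L^p(Q)$ with $\limsup_n\abs{P_{n+1}f-P_nf}=\infty$ a.e.
\item If $\Norm g\infty\abs\Omega/\abs B$ can be made arbitrarily small, then there are a nested sequence and $f\in C(Q)$ with $\limsup_n\abs{P_nf}=\infty$ a.e.
\end{enumerate}
\end{proposition}

We use Bing's extension theorem \cite[Section~I.2]{B}: \emph{every finite geometric simplicial complex in $\R^d$ is a subcomplex of a rectilinear triangulation of $\R^d$.} Here the given simplices may have any dimension, and none of them is subdivided. For derived subdivisions and common refinements, see \cite{RS}.

\begin{lemma}\label{lem:insert}
Let $\cT$ be a triangulation, and consider a test such that $\Omega$ lies in the union of the interiors of the simplices of $\cT$. Then $\cT$ has successive refinements $\cT^0,\dots,\cT^N$ such that
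\[
 \abs{P_{\cT^n}g-P_{K_n}g}\leq\tfrac14\quad\text{on }\Omega,\qquad 0\leq n\leq N.
\]
\end{lemma}

\begin{proof}
Apply Bing's theorem to $K_0$ together with the $(d-1)$-skeleton of $\cT$. The resulting simplices in $Q$ form a refinement of $\cT$ that contains $K_0$. Next star the barycentres of all faces not belonging to $K_0$, in order of decreasing dimension. In this relative derived subdivision, a face whose vertices all belong to $K_0$ is a face of $K_0$. Hence the piecewise affine function $\chi$ that equals $1$ at the vertices of $K_0$ and $0$ at all other vertices satisfies $\{\chi=1\}=\Omega$.

Now star, one after another, the edges with endpoint values $1$ and $0$, each at the point where $\chi=1-\varepsilon$. Call the result $\cT^0$. It contains $K_0$, and $\chi\geq1-\varepsilon$ at every neighbour of a vertex of $K_0$. So the collar of $K_0$ has measure at most $\abs{\{1-\varepsilon\leq\chi<1\}}$, which tends to zero with $\varepsilon$.

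Obtain $\cT^n$ from $\cT^0$ by the starrings that lead from $K_0$ to $K_n$. Then $K_n\subseteq\cT^n$, and its collar is contained in that of $K_0$. For small $\varepsilon$, the claim follows from Lemma~\ref{lem:collar}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
Write $E:=B'$ in case (1) and $E:=B$ in case (2), and put $\beta:=\abs E/\abs\Omega$. We start from any triangulation and extend the sequence in rounds.

At the beginning of a round we have a test, an open set $U\subseteq Q$, and the last triangulation $\cT$ chosen so far. By Vitali's covering theorem, there are finitely many disjoint homothetic copies of $\Omega$ in $U$, each interior to a simplex of $\cT$, with total measure at least $\abs U/2$. Transport the test to each copy without changing the values of $g$. Together the copies form a test, whose function $\tilde g$ and set $\tilde E$ satisfy
\[
 \abs{\tilde E}\geq\tfrac12\beta\abs U,\qquad
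 \Norm{\tilde g}\infty=\Norm g\infty,\qquad
 \Norm{\tilde g}p^p/\abs{\tilde E}=\Norm gp^p/\abs E.
\]
Moreover $\tilde g\perp V(\cT)$, since each copy of $g$ annihilates the affine functions. Append to the sequence the triangulations $\cT^0,\dots,\cT^N$ of Lemma~\ref{lem:insert}. Then append one more refinement, on whose simplices $\tilde g$ is affine, and whose largest diameter is at most half that of $\cT$. Finally, replace $U$ by $U\setminus\tilde E$.

The rounds are grouped in stages $s=1,2,\dots$. Stage $s$ uses a single test, begins with $U$ equal to the interior of $Q$, and ends as soon as $\abs U\leq2^{-s}$. This takes at most $3s/\beta$ rounds. Let $F_s$ be the sum of the functions $\pm\tilde g$ of the stage.

In case (1), the inequality $\abs{a+b}^p+\abs{a-b}^p\leq2(\abs a^p+\abs b^p)$ lets us choose the signs successively so that
\[
 \Norm{F_s}p^p\leq\sum\Norm{\tilde g}p^p=\frac{\Norm gp^p}{\abs E}\sum\abs{\tilde E}\leq\frac{\Norm gp^p}{\abs E},
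\]
because the sets $\tilde E$ of one stage are disjoint. In case (2), any signs give $\Norm{F_s}\infty\leq3s\Norm g\infty/\beta$. In either case we can choose the test so that the relevant norm of $F_s$ is at most $2^{-s}$. Then $f:=\sum_ssF_s$ belongs to $L^p(Q)$ or to $C(Q)$, respectively.

Consider a round of stage $s$. The functions from earlier rounds belong to $V(\cT)$, and those from later rounds are orthogonal to $V(\cT^N)$. Therefore
\[
 P_{\cT^n}f=P_{\cT}f\pm sP_{\cT^n}\tilde g,\qquad0\leq n\leq N.
\]
At each point of $\tilde E$ there is thus an $n$ with $\abs{P_{\cT^{n+1}}f-P_{\cT^n}f}\geq s/2$ in case (1), or with $\abs{P_{\cT^n}f-P_{\cT}f}\geq s/2$ in case (2). By the Borel--Cantelli lemma, almost every point belongs to a set $\tilde E$ of stage $s$ for all large $s$.
\end{proof}

\section{The sweeping lemma}

By Proposition~\ref{prop:glue}(1), Theorem~\ref{thm:Lp} follows from the next statement.

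\begin{proposition}\label{prop:sweep}
For every $d\geq2$ there are tests with $\Norm g{3/2}^{3/2}/\abs{B'}$ arbitrarily small.
\end{proposition}

Put
\[
 q:=\frac{2(d+1)}{d+2}\in\Big[\frac32,2\Big),\qquad A:=2+(d-1)q<2d\leq d^2.
\]
Then $d\int_0^\infty(A+2s)^{-3/2}\,ds=d/\sqrt A>1$. Approximating the integral by Riemann sums, we fix $\delta\in(0,1/8]$ and an integer $M$, depending only on $d$, such that
\begin{equation}\label{eq:Gamma}
 \Gamma:=d\sum_{r=1}^M\delta\rho_r^{3/2}>1,\qquad\rho_r:=\frac1{A+2(r+1)\delta}.
\end{equation}

We build a tree of simplices with generations $0,\dots,k$. Each simplex has one distinguished vertex, its \emph{apex}, and $d$ \emph{base vertices}. Generation $0$ consists of one simplex $T_0$ of volume $1$, with apex $o$. If $T$ has generation less than $k$, then each of its base vertices is the apex of $M$ children of $T$, each of volume $\delta\abs T$. We also attach at $o$ a simplex $S$ of volume $1$. The simplices meet only at the vertices just indicated.

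Such a complex exists in $\R^d$. Indeed, by induction on the depth, a tree with prescribed volumes can be placed, apart from its root $v$, in any open convex cone with vertex $v$. Choose disjoint open convex subcones, one for each simplex at $v$. In each subcone, choose base vertices $w_1,\dots,w_d$ that give the required volume. Then continue inside narrow cones with vertices $w_j$, around the directions $w_j-v$. When narrow enough, these cones lie in the subcone and are disjoint from each other and from the simplex.

To \emph{cut} a simplex $T$ of the tree, we star successively the midpoints of $d-1$ edges at its apex, and then a point of the last such edge close to the apex. Exactly one piece, the \emph{corner}, contains the apex. We give it volume $\eta\abs T$, where $\eta\leq\min(1/M,2^{-d-1})$ will be chosen later. Every other piece has volume at least $2^{-d}\abs T$.

Let $K_0$ consist of the tree and $S^*$, and let $g:=g_S$ be as in Lemma~\ref{lem:source}, with $v=o$. Order the $dM$ children of each simplex by going cyclically through its base vertices. To \emph{sweep} $T$ means to sweep its children in this order and then to cut $T$. Sweeping $T_0$ produces complexes $K_1,\dots,K_N$, one for each cut, and hence a test.

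The \emph{rank} of a child is the number $r\in\{1,\dots,M\}$ of uncut children with the same apex while it is being swept, itself included. Each rank occurs exactly $d$ times among the children of a simplex. For a leaf $T$, that is, a simplex of generation $k$, let $\lambda_T$ be the product of the $k$ numbers $\rho_r$ given by the ranks along the path from $T_0$ to $T$. By \eqref{eq:Gamma},
\begin{equation}\label{eq:leaves}
 \sum_{T\text{ leaf}}\abs T\lambda_T^{3/2}=\Gamma^k.
\end{equation}

\begin{lemma}\label{lem:apex}
If a leaf $T$ with apex $v$ is cut in the step from $K_n$ to $K_{n+1}$, then $\abs{P_{K_n}g(v)}\gtrsim\lambda_T$.
\end{lemma}

\begin{proof}
The \emph{branch} of a simplex $R$ is the union of $R$ and its descendants. Define its \emph{mass} as the minimum of $\int u^2$ over the branch, among splines of $K_n$ that equal $1$ at the apex of $R$. Testing with a hat function, we see that the mass is at most $2a_R$ if $R$ is uncut, and at most $2\eta a_R$ if $R$ is cut. If $R$ is uncut, the mass is at least $(2/q)a_R$ by \eqref{eq:Psi}.

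Write $u:=P_{K_n}g$. A branch meets the rest of the complex only at its apex, and $g$ vanishes on it. Minimizing over its other vertices therefore leaves its mass times the square of the value at the apex. In particular, Lemma~\ref{lem:source} gives
\[
 u(o)\geq(m_1+2a_{T_0})^{-1}\gtrsim1.
\]

Let $R$ be a proper ancestor of $T$, with apex $w_0$ and base vertices $w_1,\dots,w_d$. It is still uncut. Let $\mu_ja_R$ be the total mass of the branches attached at $w_j$. By \eqref{eq:mass}, the equations for the minimum at the base vertices are
\[
 (1+\mu_j)u(w_j)+\sum_{i=0}^du(w_i)=0,\qquad1\leq j\leq d.
\]
They imply
\begin{equation}\label{eq:transfer}
 u(w_0)=-u(w_j)\Big(2+\mu_j+\sum_{\substack{1\leq i\leq d\\ i\neq j}}\frac{1+\mu_j}{1+\mu_i}\Big).
\end{equation}
Suppose that the path to $T$ continues through a child of rank $r$ at $w_j$. Then $r$ children at $w_j$ are uncut, as are at least $r-1$ children at every other base vertex. Since $M\eta\leq1$,
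\[
 \mu_j\leq2(r+1)\delta,\qquad\mu_i\geq(2/q)(r-1)\delta.
\]
As $1+4\delta\leq q$, each fraction in \eqref{eq:transfer} is at most $q$. Thus $\abs{u(w_j)}\geq\rho_r\abs{u(w_0)}$, and we multiply these inequalities along the path.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
Let $T,v,n$ be as in Lemma~\ref{lem:apex}. The base vertices of $T$ belong to no other simplex, so on $T$ the function $P_{K_n}g$ is a multiple of the function $\Psi_0$ in \eqref{eq:Psi}. Its modulus is at least $\frac13\abs{P_{K_n}g(v)}$ where the barycentric coordinate of $v$ is at least $\frac12$. This set has measure $2^{-d}\abs T$.

After the cut, the pieces of $T$ other than the corner form a complex on which $g=0$, and its collar is the corner. By Lemma~\ref{lem:collar}, $P_{K_{n+1}}g$ tends to zero uniformly on these pieces as $\eta\to0$. So, if $\eta$ is small enough in terms of $k$, then for every leaf $T$,
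\[
 \abs{P_{K_{n+1}}g-P_{K_n}g}\gtrsim\lambda_T
 \quad\text{on a subset of $T$ of measure at least }2^{-d-1}\abs T.
\]

The numbers $\lambda_T$ lie in $[\rho_M^k,1]$, which is covered by $O(k)$ intervals $[\lambda,2\lambda]$. By \eqref{eq:leaves}, some $\lambda>0$ satisfies
\[
 \lambda^{3/2}\sum_{T:\lambda_T\geq\lambda}\abs T\gtrsim\Gamma^k/k.
\]
Replace $g$ by $Cg/\lambda$, with $C$ large in terms of $d$. The resulting test satisfies $\Norm g{3/2}^{3/2}/\abs{B'}\lesssim k\Gamma^{-k}$, which tends to zero.
\end{proof}

\begin{remark}
The same proof works for every $p\in(1,2)$ with $dA^{1-p}>2(p-1)$. Any given $p\in(1,2)$ satisfies this for large $d$. The conclusion of Theorem~\ref{thm:Lp} is impossible for $f\in L^2$, by Bessel's inequality, so Theorem~\ref{thm:C} requires a different construction.
\end{remark}

\section{The amplification lemma}

This section uses only linear algebra. Put $D:=289$. A \emph{network} consists of
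\begin{itemize}
\item a finite set $Z$ with positive weights $w(z)$;
\item finitely many nonzero vectors $v_i:Z\to\{0,1,-1\}$, with integer birth times $\tau_i\geq0$;
\item disjoint nonempty sets $\In,\Out\subseteq Z$ of inputs and outputs, and an integer reading time $t(z)\geq0$ for each $z\in\Out$.
\end{itemize}
We require that each point of $Z$ lies in the supports of at least one and at most $D+1$ vectors, and that each input or output lies in exactly one support.

Inner products are taken in $L^2(Z,w)$, and $e_z$ is the indicator of $z$. Let $\Pi_v$ be the orthogonal projection onto the line spanned by $v$, and set
\[
 A_t:=\sum_{i:\tau_i\leq t}\Pi_{v_i},\qquad G_t:=(2+A_t)^{-1}.
\]
We extend functions on $\In$ by zero, and define $\Lambda:L^2(\In)\to L^2(\Out)$ by
\[
 \Lambda\varphi(z):=G_{t(z)}\varphi(z),\qquad\text{so that}\qquad
 \Lambda^*\psi(u)=\sum_{z\in\Out}\psi(z)\,G_{t(z)}e_z(u).
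\]
With $\Norm F{1,\infty}:=\sup_{\lambda>0}\lambda\,w(\abs F\geq\lambda)$, we consider the quantities
\[
 \alpha:=\sup_{\abs\varphi\leq1}\Norm{\Lambda\varphi}{1,\infty},\qquad
 \alpha^*:=\sup_{\abs\psi\leq1}\Norm{\Lambda^*\psi}{1,\infty}.
\]

From any network we construct its \emph{derived network}, whose data carry a hat. List the outputs, each repeated $D$ times, as $z_1,\dots,z_L$, in such a way that
\[
 t(z_1)\geq t(z_2)\geq\dots\geq t(z_L).
\]
Let $Z^+$ consist of $Z$ and new points $z_1',\dots,z_L'$, with $w(z_l'):=w(z_l)$. Extend the $v_i$ by zero to $Z^+$, so that $A_te_{z_l'}=0$ and $G_te_{z_l'}=\frac12e_{z_l'}$. Put $y_l:=e_{z_l}+e_{z_l'}$.

Let $\Sigma:=\{0,\dots,2^L-1\}$ carry the uniform probability. Its dyadic intervals of generation $l$ have $2^{L-l}$ points. Write $\mathbb E_l$ for the conditional expectation with respect to them, and $\Delta_l:=\mathbb E_l-\mathbb E_{l-1}$. The Haar function $h_I$ equals $-1$ on the left half of $I$ and $1$ on the right half. Let $r_l$ be the sum of the $h_I$ of generation $l-1$, and put $\chi_l:=(1+r_l)/2$.

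The derived network lives on $\hat Z:=Z^+\times\Sigma$, with the product weights. It has two kinds of vectors.
\begin{enumerate}
\item For each $i$, let $l_i$ be the number of indices $l$ with $t(z_l)\geq\tau_i$. For every interval $J$ of generation $l_i$, take $v_i\otimes1_J$, born at time $0$.
\item For each $l\in\{1,\dots,L\}$ and every interval $I$ of generation $l-1$, take $y_l\otimes h_I$. Its birth time is the first point of the right half of $I$.
\end{enumerate}
Its inputs and outputs are
\[
 \widehat{\In}:=\{z_1',\dots,z_L'\}\times\Sigma,\qquad
 \widehat{\Out}:=\In\times\Sigma,
\]
and the output $(u,\omega)$ has reading time $\omega$.

For $z\in Z$, the point $(z,\omega)$ lies in as many supports as $z$ did, plus $D$ more if $z\in\Out$. Each $(z_l',\omega)$ lies in exactly one support. So the derived network is again a network. The `Amplification Lemma' is the following estimate.

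\begin{proposition}\label{prop:amp}
We have
\[
 \hat\alpha\geq\frac D{24}\,\alpha^*,\qquad\hat\alpha^*\geq\frac D{12}\,\alpha.
\]
Consequently, there are derived networks for which the ratio of $\alpha$ to the total weight is arbitrarily large.
\end{proposition}

The proof rests on the fact that the Haar system puts every $\hat A_t$ in block diagonal form.

\begin{lemma}\label{lem:blocks}
There are numbers $\gamma_l\geq1/6$ such that, for every function $\hat\varphi=\sum_le_{z_l'}\otimes\varphi_l$ on $\widehat{\In}$,
\begin{equation}\label{eq:Lambda}
 \hat\Lambda\hat\varphi(u,\omega)=-\sum_{l=1}^L\gamma_l\,G_{t(z_l)}e_{z_l}(u)\,\chi_l(\omega)\,\Delta_l\varphi_l(\omega).
\end{equation}
Moreover, if $y_l\otimes h_I$ is not yet born at time $t$, then
\begin{equation}\label{eq:unborn}
 \pair{\hat\varphi-2\hat G_t\hat\varphi}{e_{z_l}\otimes h_I}=0.
\end{equation}
\end{lemma}

\begin{proof}
The vectors of the first kind contribute $\sum_i\Pi_{v_i}\otimes\mathbb E_{l_i}$ to $\hat A_t$. Each vector $y_l\otimes h_I$ that has been born contributes $\Pi_{y_l}\otimes\Pi_{h_I}$. Hence $\hat A_t$ preserves the blocks $L^2(Z^+)\otimes1$ and $L^2(Z^+)\otimes h_I$.

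Let $I$ have generation $l-1$. Then $\mathbb E_{l_i}h_I$ equals $h_I$ if $l\leq l_i$, that is, if $\tau_i\leq t(z_l)$, and it vanishes otherwise. So, on the block of $h_I$, the operator $\hat A_t$ acts as $A_{t(z_l)}$ before the birth of $y_l\otimes h_I$, and as $A_{t(z_l)}+\Pi_{y_l}$ from then on.

Expand each $\varphi_l$ in the Haar system. All resulting terms of $\hat\varphi$ are annihilated by $\hat A_t$, except the multiples of $e_{z_l'}\otimes h_I$ for which $I$ has generation $l-1$ and $y_l\otimes h_I$ has been born. On the annihilated terms, $\hat G_t$ acts as multiplication by $\frac12$. This proves \eqref{eq:unborn}, and shows that these terms contribute nothing at the outputs.

For the remaining terms, write $G:=G_{t(z_l)}$. The formula for the inverse of a rank one perturbation gives
\[
 (2+A_{t(z_l)}+\Pi_{y_l})^{-1}e_{z_l'}=\tfrac12e_{z_l'}-\gamma_lGy_l,\qquad
 \gamma_l:=\frac{w(z_l)/2}{2w(z_l)+\pair{Gy_l}{y_l}}.
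\]
Since $0\leq G\leq\frac12$, we have $0\leq\pair{Gy_l}{y_l}\leq w(z_l)$, and so $\gamma_l\geq1/6$. At $u\in\In$, the displayed function has the value $-\gamma_lGe_{z_l}(u)$. Finally, if $\omega\in I$, then $y_l\otimes h_I$ has been born by time $\omega$ exactly when $\chi_l(\omega)=1$. This gives \eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amp}]
Given $\abs\psi\leq1$ on $\Out$, take $\varphi_l:=-\psi(z_l)r_l/(6\gamma_l)$. Then $\abs{\hat\varphi}\leq1$. Since $\chi_lr_l=(1+r_l)/2$, formula \eqref{eq:Lambda} becomes
\[
 \hat\Lambda\hat\varphi(u,\omega)=\frac D{12}\Lambda^*\psi(u)+\frac1{12}\sum_{l=1}^Lr_l(\omega)\psi(z_l)G_{t(z_l)}e_{z_l}(u).
\]
For fixed $u$, the last sum is symmetrically distributed in $\omega$. So the left side has modulus at least $\frac D{12}\abs{\Lambda^*\psi(u)}$ for at least half of the points $\omega$. This proves the first inequality.

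Given $\abs\varphi\leq1$ on $\In$, take $\hat\psi(u,\omega):=\varphi(u)$ and pair \eqref{eq:Lambda} with $\hat\psi$. Using $\Delta_l\chi_l=r_l/2$ and $\pair{G_{t(z)}e_z}\varphi=w(z)\Lambda\varphi(z)$, we find
\[
 \hat\Lambda^*\hat\psi(z_l',\omega)=-\tfrac12\gamma_l\,r_l(\omega)\,\Lambda\varphi(z_l).
\]
Each output occurs $D$ times among the $z_l$, so the second inequality follows.

Now start with two points $u,z$ of weight $1$, with $\In=\{u\}$, $\Out=\{z\}$ and $t(z)=0$, and with the single vector $e_u+e_z$, born at time $0$. Here $\alpha=1/12$. One derivation replaces the pair $(w(\In),w(\Out))$ by $(Dw(\Out),w(\In))$ and adds $Dw(\Out)$ to the total weight. After $2j$ derivations, the total weight is $2(1+D+\dots+D^j)\leq4D^j$, while $\alpha\geq\frac1{12}(D^2/288)^j$. The ratio is at least $\frac1{48}(289/288)^j$.
\end{proof}

\section{Continuous functions}

Let $d\geq600$. We fix a derived network and drop the hats from its notation. Thus the vectors of the first kind are born at time $0$ and vanish on $\In$. Each vector $v_i$ of the second kind has a positive birth time, and its support meets $\In$ in a set of weight $w_i>0$. These sets partition $\In$.

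\begin{proposition}\label{prop:realize}
There is a test in $\R^d$ with $\Norm g\infty\abs\Omega/\abs B\lesssim w(Z)/\alpha$.
\end{proposition}

Choose $\abs\varphi\leq1$ on $\In$ and $\lambda>0$ such that
\begin{equation}\label{eq:level}
 \lambda\,w(\abs{\Lambda\varphi}\geq\lambda)\geq\alpha/2.
\end{equation}
We first describe $G_t\varphi$ by a minimization problem. For real coefficients $c=(c_i)$, put $s_c:=\sum_ic_iv_i$ and
\begin{equation}\label{eq:energy}
\begin{split}
 \mathcal E_t(c):={}&\sum_{z\notin\In}w(z)\Big(2\sum_iv_i(z)^2c_i^2+s_c(z)^2\Big)\\
 &+\sum_{0<\tau_i\leq t}\big(3w_ic_i^2-2\pair\varphi{v_i}c_i\big)+\sum_{\tau_i>t}\frac{3m_0}{m_1}w_ic_i^2,
\end{split}
\end{equation}
where $m_0,m_1$ are the constants of Lemma~\ref{lem:source}.

\begin{lemma}\label{lem:min}
The unique minimizer $c$ of $\mathcal E_t$ satisfies $s_c=\varphi-2G_t\varphi$.
\end{lemma}

\begin{proof}
The functional is strictly convex, so it suffices to find a critical point. Put $c_i:=\pair{G_t\varphi}{v_i}/\Norm{v_i}2^2$ if $\tau_i\leq t$, and $c_i:=0$ otherwise. Then
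\[
 s_c=A_tG_t\varphi=\varphi-2G_t\varphi.
\]
Since each input lies in exactly one support, for $\tau_i\leq t$ we have
\[
 \tfrac12\partial_i\mathcal E_t(c)=2\Norm{v_i}2^2c_i+\pair{s_c-\varphi}{v_i}=0.
\]
For $\tau_i>t$ we have $\frac12\partial_i\mathcal E_t(c)=\pair{s_c}{1_{Z\setminus\In}v_i}$, which vanishes by \eqref{eq:unborn}.
\end{proof}

We now build a complex whose least squares problem reduces to \eqref{eq:energy}. Formula \eqref{eq:mass} has no negative coefficients, so we represent the signs of the $v_i$ by the usual double cover. Introduce two \emph{main vertices} $x_i^+,x_i^-$ for each $i$. With a small parameter $\varepsilon>0$, we take the following $d$-simplices.
\begin{enumerate}
\item For $z\notin\In$ and $\sigma\in\{+,-\}$, take a simplex $T=T_z^\sigma$ with $a_T=2\varepsilon w(z)$. Its main vertices are the $x_i^{\sigma v_i(z)}$ with $v_i(z)\neq0$. Its other vertices are called \emph{auxiliary}, and their number is $n_z\geq d-D\geq2$.
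\item At each auxiliary vertex of $T=T_z^\sigma$, attach a simplex $H$ with $m_0\abs H=(n_z-1)a_T$.
\item For $\tau_i>0$ and each sign $\sigma$, attach at $x_i^\sigma$ a simplex $S_i^\sigma$ with $m_1\abs{S_i^\sigma}=3\varepsilon w_i$.
\end{enumerate}
The simplices share no vertices other than those specified.

\begin{lemma}\label{lem:embed}
For all small $\varepsilon>0$, these simplices can be realized as a complex in $\R^d$.
\end{lemma}

\begin{proof}
Choose the main vertices, together with one additional point $\xi_R$ for each simplex $R$ of type (1) or (3), in general position in $\R^d$. Let $X_R$ be the set of main vertices of $R$. It has at most $D+1$ elements.

For $R\neq R'$, the set $X_R\cup X_{R'}\cup\{\xi_R,\xi_{R'}\}$ has at most $2D+4\leq d+1$ points, so it is affinely independent. Hence some affine function vanishes on $X_R\cap X_{R'}$, is positive on the rest of $X_R$ and at $\xi_R$, and is negative on the rest of $X_{R'}$ and at $\xi_{R'}$. These signs persist on small balls $U_R$ around the points $\xi_R$. It follows that the convex hulls of $X_R\cup U_R$ and $X_{R'}\cup U_{R'}$ meet exactly in the convex hull of $X_R\cap X_{R'}$. It therefore suffices to place the remaining vertices of $R$, and the simplices of type (2) attached to it, inside $U_R$.

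Choose all but one of these vertices in $U_R$ so that, together with $X_R$, they span a hyperplane. Regard this hyperplane as horizontal, and put the last vertex in $U_R$ at a small height above it. By adjusting the height, we can give $R$ any sufficiently small volume. At the auxiliary vertices in the hyperplane, attach the simplices of type (2) inside disjoint small balls and, apart from these vertices, strictly below the hyperplane. At the last vertex, attach one lying strictly above that vertex in the same sense. These simplices can also be given any sufficiently small volumes, independently of the height. Since all prescribed volumes are proportional to $\varepsilon$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Let $K_0$ be the complex of Lemma~\ref{lem:embed}. Let $K_t$ arise from it by starring the barycentres of the $S_i^\sigma$ with $\tau_i\leq t$. Apply Lemma~\ref{lem:source} to $S_i^\sigma$ with the vertex $x_i^\sigma$, and set
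\[
 g:=\sum_{\tau_i>0}\sum_{\sigma=\pm}\sigma b_i\,g_{S_i^\sigma},\qquad b_i:=\frac{m_1\pair\varphi{v_i}}{3w_i}.
\]
This defines a test. Since $\abs{\pair\varphi{v_i}}\leq w_i$, it satisfies
\begin{equation}\label{eq:size}
 \Norm g\infty\lesssim1,\qquad\abs\Omega\lesssim\varepsilon\,w(Z).
\end{equation}

Fix the values $c_i^\sigma$ at the main vertices, and minimize $\int(u^2-2gu)$ over all other vertex values of $u\in V(K_t)$. By Lemma~\ref{lem:source}, a simplex of type (2) attached to $T=T_z^\sigma$ contributes $(n_z-1)a_Ty^2$, where $y$ is the value at its auxiliary vertex. Let $s$ be the sum of the values at the main vertices of $T$. Since
\[
 \min_{y_1,\dots,y_{n_z}}\Big(n_z\sum_jy_j^2+\Big(s+\sum_jy_j\Big)^2\Big)=\frac{s^2}2,
\]
formula \eqref{eq:mass} shows that $T$ and its attached simplices together contribute
\[
 \varepsilon w(z)\Big(2\sum_{i:v_i(z)\neq0}\big(c_i^{\sigma v_i(z)}\big)^2+\Big(\sum_{i:v_i(z)\neq0}c_i^{\sigma v_i(z)}\Big)^2\Big).
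\]
By Lemma~\ref{lem:source} again, $S_i^\sigma$ contributes, up to a constant,
\[
 \varepsilon\big(3w_i(c_i^\sigma)^2-2\sigma\pair\varphi{v_i}c_i^\sigma\big)\quad\text{if }\tau_i\leq t,
 \qquad\varepsilon\frac{3m_0}{m_1}w_i(c_i^\sigma)^2\quad\text{if }\tau_i>t.
\]
The sum of all contributions is strictly convex and invariant under $(c^+,c^-)\mapsto(-c^-,-c^+)$. Its minimizer therefore has the form $c_i^\pm=\pm c_i$. On such vectors the sum equals $2\varepsilon\mathcal E_t(c)$, so $c$ is the minimizer of Lemma~\ref{lem:min}.

Let $z\in\Out$ and $t=t(z)$. Exactly one vector $v_i$ is nonzero at $z$, and $\varphi(z)=0$. Thus the value of $P_{K_t}g$ at the main vertex of $T_z^\sigma$ has modulus
\[
 \abs{c_i}=\abs{s_c(z)}=2\abs{\Lambda\varphi(z)}.
\]
An affine function on a simplex has at least half of its maximal modulus wherever the barycentric coordinate of a maximizing vertex is at least $\frac34$. Hence $\abs{P_{K_t}g}\geq\abs{\Lambda\varphi(z)}$ on a subset of $T_z^\sigma$ of measure $4^{-d}\abs{T_z^\sigma}\gtrsim\varepsilon w(z)$.

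Replace $g$ by $g/\lambda$. By \eqref{eq:level}, the resulting test has $\abs B\gtrsim\varepsilon\alpha/\lambda$. By \eqref{eq:size}, it has $\Norm g\infty\abs\Omega\lesssim\varepsilon w(Z)/\lambda$. Dividing the two estimates proves the proposition.
\end{proof}

Propositions~\ref{prop:amp} and~\ref{prop:realize} give tests for which $\Norm g\infty\abs\Omega/\abs B$ is arbitrarily small. Theorem~\ref{thm:C} now follows from Proposition~\ref{prop:glue}(2).

\end{document}
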